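\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Small spacings between zeta zeros without higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11M26.}
\keywords{Riemann zeta-function, zero spacing, positive proportion, pair correlation, resonance}
\maketitle

\section{Introduction}

The Riemann hypothesis (RH) is in force everywhere below. List the positive ordinates $\gamma$ of the zeros $\rho=\frac12+i\gamma$ of $\zeta(s)$ in non-decreasing order, repeating each according to its multiplicity, and let $\gamma^+$ be the successor of $\gamma$. Sums over ordinates, and sets of ordinates, always refer to the terms of this list. There are $N(T)\sim\frac{T}{2\pi}\log T$ terms in $(0,T]$. For fixed $\lambda>0$ we write
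\[
L=\log T,\qquad h=\frac{2\pi\lambda}{L},\qquad
D(\lambda,T)=\frac{\#\{0<\gamma\le T:\ \gamma^+-\gamma\le h\}}{N(T)}.
\]
The smallest spacings that occur infinitely often, and those that occur a positive proportion of the time, are measured respectively by
\[
\mu=\liminf_{\gamma\to\infty}\,(\gamma^+-\gamma)\frac{\log\gamma}{2\pi}
\qquad\text{and}\qquad
\mu_D=\inf\Big\{\lambda:\ \liminf_{T\to\infty}D(\lambda,T)>0\Big\}.
\]

The inequality $\mu_D<1$ is due to Selberg and Fujii; see \cite{Fujii} and \cite[Chapter 9]{T}. Montgomery and Odlyzko \cite{MO} weighted the zeros by a Dirichlet polynomial, now called a resonator, and found that $\mu\le0.5179$. Positive proportion versions of their method gave the successive bounds $0.77$, $0.6876$ and $0.6553$ for $\mu_D$ \cite{CGGGHB,So,Wu}. Using Montgomery's pair correlation method \cite{M} instead, Bui, Goldston, Milinovich and Montgomery \cite[Theorem 1]{BGMM} proved the following.

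\begin{theorem}\label{th1}
On RH, $\mu_D\le0.6039$.
\end{theorem}

Montgomery's theorem, applied with a test function of Chirre, Gon\c{c}alves and de Laat \cite{CGdL}, shows at once that there are $\gg N(T)$ close \emph{pairs} of zeros. The difficulty is that all of these pairs might lie in a few large clusters. This is excluded in \cite{BGMM} by means of an explicit formula, high moments of sums over primes, and the resulting moment bounds for multiplicities and for zeros in short intervals. In \S\ref{sec2} we replace all of that by a second application of Montgomery's theorem, and the whole proof takes about a page.

\smallskip

The test function in \cite{CGdL} was found by computer. To remove this dependence as well, we give in \S\S\ref{sec3}--\ref{sec4} an independent proof whose numerical part is a single line. It yields a smaller constant.

\begin{theorem}\label{th2}
On RH, $\mu_D\le0.55$.
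\end{theorem}

Here we use the Montgomery--Odlyzko method with a resonator that is \emph{bounded}. No zero can then carry much weight, so a positive proportion follows without any moment beyond the second.

\smallskip

Our contribution is the proofs, since stronger bounds have recently appeared. Inoue \cite{In} obtained $\mu<0.50895$, Bondarenko and Heap \cite{BH} obtained $\mu\le\frac12$, and Durkan and Pearce-Crump \cite{DP} independently obtained $\mu_D\le\frac12$. The last of these proofs evaluates every moment of a difference of logarithms of $\xi(s)$, solves a moment problem on two lines, and bounds all absolute moments of a sifted M\"obius resonator. There is also a preprint of Lamzouri \cite{La} on the distribution of small gaps, whose text we have not been able to consult. All of our spacings are allowed to have length zero. The separate theorem in \cite{BGMM} on gaps between \emph{distinct} zeros, with constant $0.991$, is not treated here.

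\section{Sparse sets of zeros and the proof of Theorem \ref{th1}}\label{sec2}

We use the same two published results as \cite{BGMM}. Write $N=N(T)$, $w(t)=4/(4+t^2)$, $\widehat r(\alpha)=\int_{\mathbb R}r(u)e^{-2\pi i\alpha u}\,du$, and
\[
F(\alpha)=\frac1N\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}w(\gamma-\gamma').
\]
If $r$ is continuous and $r,\widehat r\in L^1(\mathbb R)$, then
\begin{equation}\label{conv}
\sum_{0<\gamma,\gamma'\le T}r\Big((\gamma-\gamma')\frac L{2\pi}\Big)w(\gamma-\gamma')
=N\int_{\mathbb R}\widehat r(\alpha)F(\alpha)\,d\alpha .
\end{equation}
The first result is Montgomery's theorem (\cite{M}, \cite[Lemma 8]{GM}): $F\ge0$ on $\mathbb R$ and, uniformly for $|\alpha|\le1$,
\begin{equation}\label{mont}
F(\alpha)=(1+o(1))\,T^{-2|\alpha|}L+|\alpha|+o(1).
\end{equation}
The second is the construction in \cite[\S\S3.1 and 4]{CGdL}: for every $\lambda>0.6039$ there is an even, continuous, real-valued $r\in L^1(\mathbb R)$ such that
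\begin{equation}\label{test}
\begin{gathered}
r(0)=1,\qquad \widehat r\ge0,\qquad r(u)\le0\ \text{ for }|u|\ge\lambda,\\
c:=\widehat r(0)-1+\int_{-1}^1|\alpha|\,\widehat r(\alpha)\,d\alpha>0 .
\end{gathered}
\end{equation}
As $\widehat r\ge0$, such a function also satisfies $\widehat r\in L^1(\mathbb R)$ and $|r|\le r(0)=1$.

\smallskip

The new step says that a sparse set of zeros contains few close pairs. The idea is that, for a wide kernel, the zeros outside the set already account for nearly all of the sum \eqref{conv}.

\begin{proposition}\label{sparse}
Assume RH. Fix $\lambda>0$ and $0<\theta\le\min(1,1/(2\lambda))$. Uniformly over all sets $\mathcal B$ of ordinates in $(0,T]$,
\[
\#\{(\gamma,\gamma')\in\mathcal B^2:\ |\gamma-\gamma'|\le h\}\ \le\ \frac{6|\mathcal B|}{\theta}+(\theta+o(1))N .
\]
\end{proposition}

\begin{proof}
Put
\[
\Phi(t)=\Big(\frac{\sin(\theta Lt/2)}{\theta Lt/2}\Big)^2w(t)\ge0 .
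\]
The Fourier transform of $(\sin(\pi\theta u)/(\pi\theta u))^2$ is $\theta^{-1}\max(0,1-|\alpha|/\theta)$, so \eqref{conv} and \eqref{mont} give
\begin{equation}\label{all}
\sum_{0<\gamma,\gamma'\le T}\Phi(\gamma-\gamma')=\Big(\frac1\theta+\frac\theta3+o(1)\Big)N .
\end{equation}
Both factors of $\Phi$ have nonnegative Fourier transform, and hence so does $\Phi$. Therefore $\iint\Phi(t-t')\,d\nu(t)\,d\nu(t')\ge0$ for every finite real measure $\nu$. Let $\mathcal G$ be the set of ordinates in $(0,T]$ that are not in $\mathcal B$. Take $\nu$ to be the counting measure of $\mathcal G$ minus $L/(2\pi)$ times Lebesgue measure on $[-1,T+1]$. Expanding, and using $\Phi\ge0$, we find that
\[
\sum_{\gamma,\gamma'\in\mathcal G}\Phi(\gamma-\gamma')
\ \ge\ 2|\mathcal G|\cdot\frac L{2\pi}\int_{-1}^1\Phi(t)\,dt
-\frac{(T+2)L}{2\pi}\cdot\frac L{2\pi}\int_{\mathbb R}\Phi(t)\,dt .
\]
By the substitution $u=Lt/(2\pi)$ and dominated convergence, both $\frac L{2\pi}\int_{-1}^1\Phi$ and $\frac L{2\pi}\int_{\mathbb R}\Phi$ tend to $1/\theta$. Since $|\mathcal G|=N-|\mathcal B|$, the right-hand side equals $(N-2|\mathcal B|)/\theta+o(N)$. We subtract this from \eqref{all} and discard the mixed pairs, obtaining
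\[
\sum_{\gamma,\gamma'\in\mathcal B}\Phi(\gamma-\gamma')\le\frac{2|\mathcal B|}\theta+\Big(\frac\theta3+o(1)\Big)N .
\]
If $|t|\le h$, then $|\theta Lt/2|\le\pi/2$, so $\Phi(t)\ge(4/\pi^2)w(h)>1/3$ for large $T$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $\lambda>0.6039$ and take $r$ as in \eqref{test}. Let $P$ count the ordered pairs of different terms $\gamma,\gamma'\le T$ of our list with $|\gamma-\gamma'|\le h$. A summand on the left of \eqref{conv} is at most $1$, and is at most $0$ when $|\gamma-\gamma'|>h$. As in \cite{M}, it follows that
\[
N+P\ \ge\ N\int_{-1}^1\widehat r(\alpha)F(\alpha)\,d\alpha=(1+c+o(1))N .
\]
Let $\mathcal B$ be the set of terms that occur in these $P$ pairs. Each of them is an endpoint of a spacing counted by $D(\lambda,T)$, so $|\mathcal B|\le2D(\lambda,T)N$. Proposition \ref{sparse} now gives
\[
c-o(1)\ \le\ \frac PN\ \le\ \frac{12}{\theta}D(\lambda,T)+\theta+o(1).
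\]
Choosing any admissible $\theta<c$, we conclude that
\[
\liminf_{T\to\infty}D(\lambda,T)\ge\frac{\theta(c-\theta)}{12}>0. \qedhere
\]
\end{proof}

{\sc Remark.} Formula \eqref{all} expresses the fact that the number of zeros in a long window has small variance. That fact goes back to Selberg and Fujii \cite{Fujii}, and Gallagher and Mueller \cite{GaMu} combined it with pair correlation.

\section{A bounded resonator and the proof of Theorem \ref{th2}}\label{sec3}

Nothing from \S\ref{sec2} is used from now on. Let $K$ be a large constant, let $T$ be large in terms of $K$, and set
\[
\delta=K/L,\qquad X=T/L^4,\qquad Y=Xe^{-1/\delta}=XT^{-1/K}.
\]
The polynomial $\phi(q)=-1+2q-q^3=-(1-q)(1-q-q^2)$ satisfies
\begin{equation}\label{phi}
|\phi(q)|\le1-q\le\min\big(1,\log(1/q)\big),\qquad 0\le1+\phi(q)\le2q\qquad(0<q\le1).
\end{equation}
Let $g$ be the completely multiplicative function with $g(p)=\phi(p^{-\delta})$. Thus $|g|\le1$, and $g$ imitates the Liouville function at the large primes. With $\log^+x=\max(0,\log x)$, put
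\[
v(n)=\delta\big(\log^+(X/n)-\log^+(Y/n)\big),
\]
so that $0\le v\le1$, with $v(n)=1$ for $n\le Y$ and $v(n)=0$ for $n\ge X$. Our resonator is
\[
A(t)=\sum_{n\le X}\frac{a(n)}{n^{1/2+it}},\qquad a(n)=g(n)v(n).
\]
We need two facts about it, both proved in \S\ref{sec4}.

\begin{proposition}\label{bounded}
Assume RH. Then $A(t)\ll_K1$ for $T/3\le t\le2T$.
\end{proposition}

The second is the usual mean value formula of \cite{MO,CGG}.

\begin{proposition}\label{mean}
Assume RH. Fix $\lambda>0$, let $k(u)=\sin(\pi\lambda u)/(\pi u)$, and put
\[
\mathcal E=\sum_{T/2<\gamma\le T}\int_{\gamma-h/2}^{\gamma+h/2}|A(t)|^2\,dt-\int_{T/2-h}^{T+h}|A(t)|^2\,dt .
\]
Then
\begin{equation}\label{E}
\frac{2\mathcal E}T=(\lambda-1+o(1))\sum_{n\le X}\frac{a(n)^2}n+\Sigma+o(1),
\end{equation}
where
\[
\Sigma=-\frac2L\sum_{dn\le X}\frac{\Lambda(d)\,a(n)\,a(dn)}{dn}\,k\Big(\frac{\log d}L\Big).
\]
\end{proposition}

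\begin{proof}[Proof of Theorem \ref{th2}]
Take $\lambda=0.55$. The intervals $[\gamma-h/2,\gamma+h/2]$ with $\gamma^+-\gamma>h$ are pairwise disjoint, so their total contribution to $\mathcal E$ is at most the subtracted integral. By Proposition \ref{bounded}, each remaining interval contributes $O_K(h)$. Hence
\[
\mathcal E\le C_K\,T\,D(\lambda,T)
\]
for some constant $C_K$, and it suffices to find a $K$ for which $\mathcal E/T$ is bounded below by a positive constant. Implied constants in the rest of this proof are absolute.

Write $b(n)=g(n)^2/n$ and $M=\sum_{n\le X}b(n)\ge1$. From Chebyshev's identity $\log n=\sum_{d\mid n}\Lambda(d)$, the bound $b(d)\le1/d$, and Mertens' estimate $\sum_{d\le x}\Lambda(d)/d=\log x+O(1)$, we get
\[
\sum_{n\le X}b(n)\log n=\sum_{dm\le X}\Lambda(d)b(d)b(m)\le\sum_{m\le X}b(m)\Big(\log\frac Xm+O(1)\Big).
\]
That is,
\begin{equation}\label{half}
\sum_{n\le X}b(n)\log n\le\big(\tfrac12\log X+O(1)\big)M .
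\end{equation}

In $\Sigma$ we have $a(n)a(dn)/n=g(d)\,b(n)\,v(n)v(dn)$. By \eqref{phi},
\[
\sum_{d\le X}\frac{\Lambda(d)}d\,|1+g(d)|\ll1+\sum_p\frac{\log p}{p^{1+\delta}}\ll\frac LK,
\]
so replacing $g(d)$ by $-1$ changes $\Sigma$ by $O(M/K)$. After this replacement every term is nonnegative. Keeping only those with $dn\le Y$, we obtain
\[
\Sigma\ge\frac2L\sum_{n\le Y}b(n)\sum_{d\le Y/n}\frac{\Lambda(d)}d\,k\Big(\frac{\log d}L\Big)-O\Big(\frac MK\Big).
\]
By Mertens' estimate and partial summation, the inner sum is $L\int_0^yk(u)\,du+O(1)$, where $y=\log(Y/n)/L\in[0,1]$. Since $\sin x\ge x-x^3/6$ for $x\ge0$, the integral is at least $\kappa y$, where $\kappa=\lambda-\pi^2\lambda^3/18>0$. We insert the nonpositive terms with $Y<n\le X$ and apply \eqref{half}. As $\log Y-\frac12\log X=(\frac12-\frac1K+o(1))L$, this gives
\[
\Sigma\ge\frac{2\kappa}L\sum_{n\le X}b(n)\log\frac Yn-O\Big(\frac MK\Big)\ge\Big(\kappa-O\Big(\frac1K\Big)\Big)M .
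\]
Finally, $\lambda<1$ and $\sum_{n\le X}a(n)^2/n\le M$, so \eqref{E} yields
\[
\frac{2\mathcal E}T\ge\Big(2\lambda-1-\frac{\pi^2\lambda^3}{18}-O\Big(\frac1K\Big)\Big)M .
\]
Here $2\lambda-1=0.1$, whereas $\pi^2\lambda^3/18<10\cdot0.17/18<0.095$. If $K$ is large enough, then $\mathcal E\ge T/500$ for all large $T$, as required.
\end{proof}

\section{Proofs of Propositions \ref{bounded} and \ref{mean}}\label{sec4}

\begin{proof}[Proof of Proposition \ref{bounded}]
For $\Re s>1$, a comparison of Euler products shows that
\[
G(s):=\sum_{n\ge1}\frac{g(n)}{n^s}=\frac{\zeta(s+\delta)^2}{\zeta(s)\zeta(s+3\delta)}\,e^{R(s)},
\qquad
R(s)=\sum_p\sum_{j\ge2}\frac{\phi(p^{-\delta})^j-\phi(p^{-j\delta})}{j\,p^{js}} .
\]
On RH, this continues $G$ holomorphically to the region $\Re s>\frac12$, $\Im s>0$. We claim that
\begin{equation}\label{G}
G(s)\ll_K1\qquad\big(\tfrac12+\delta\le\Re s\le\tfrac32,\quad T/6\le\Im s\le3T\big).
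\end{equation}
By \eqref{phi}, the numerators in $R(s)$ have modulus at most $2j\delta\log p$, so in this rectangle
\[
R(s)\ll\delta\sum_p\frac{\log p}{p^{1+2\delta}}\ll1 .
\]
If $z=s-\rho$ for a nontrivial zero $\rho$, then $\Re z\ge\delta$ by RH, and therefore
\[
|z|\,|z+3\delta|\ \ge\ \Re\big(\overline z\,(z+3\delta)\big)=|z|^2+3\delta\Re z\ \ge\ |z|^2+2\delta\Re z+\delta^2=|z+\delta|^2 .
\]
Let $\xi(s)=H(s)\zeta(s)$, where $H(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$. Hadamard's product is $\xi(s)=\xi(0)\prod_\rho(1-s/\rho)$, with conjugate zeros paired. Multiplying the last inequality over all $\rho$, we see that
\[
|\xi(s+\delta)|^2\le|\xi(s)\,\xi(s+3\delta)| .
\]
Stirling's formula gives $H'/H\ll L$ at these heights, so each of $|H(s+\delta)|$ and $|H(s+3\delta)|$ is $e^{O(K)}|H(s)|$. This proves \eqref{G}.

By Perron's formula,
\[
A(t)=\frac\delta{2\pi i}\int_{1-i\infty}^{1+i\infty}G\big(\tfrac12+it+z\big)\frac{X^z-Y^z}{z^2}\,dz ,
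\]
and $|G|\le\zeta(3/2)$ on the path. Move the part with $|\Im z|\le T/6$ to the line $\Re z=\delta$, and use \eqref{G}. The two tails and the two horizontal segments contribute $O_K(X/T)$. The new vertical segment contributes
\[
\ll_K\ \delta X^\delta\int_{\mathbb R}\frac{dy}{\delta^2+y^2}\ \le\ \pi e^K. \qedhere
\]
\end{proof}

{\sc Remark.} It is well known that $\zeta(s)/\zeta(s+\delta)$ admits such a bound on RH; see \cite{Bu}. Its coefficients at the primes are positive, however, which is the wrong sign for small spacings. The third shift in $G$ lets us reverse the sign at the large primes and keep the bound. Small primes are also suppressed in \cite{DP}, there in order to control higher moments. A bounded quotient of shifted zeta-functions appears in \cite{BH} too, where it detects the gaps and is bounded because of a hypothesis on the spacings.

\begin{proof}[Proof of Proposition \ref{mean}]
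The mean value theorem for Dirichlet polynomials \cite[Corollary 3]{MV} states that $\int_I|\sum c_nn^{-it}|^2\,dt=\sum|c_n|^2(|I|+O(n))$ for any interval $I$. Thus the subtracted integral in $\mathcal E$ is $\frac T2\sum a(n)^2/n+O(X)$. In the sum over $\gamma$ we expand $|A(t)|^2$ and integrate, which gives
\begin{multline}\label{expand}
h\big(N(T)-N(T/2)\big)\sum_{n\le X}\frac{a(n)^2}n\\
+\frac{4\pi}L\sum_{n<m\le X}\frac{a(m)a(n)}m\,k\Big(\frac{\log(m/n)}L\Big)\Re\sum_{T/2<\gamma\le T}\Big(\frac mn\Big)^\rho .
\end{multline}
Here $h(N(T)-N(T/2))\sim\lambda T/2$. Gonek's uniform version of Landau's formula \cite[Theorem 1]{Go} gives, for $x,T>1$,
\[
\sum_{0<\gamma\le T}x^\rho=-\frac T{2\pi}\Lambda(x)
+O\Big(x\log(2xT)\log\log(3x)+\frac{x\log x}{\langle x\rangle}+\frac{\log 2T}{\log x}\Big).
\]
In this formula $\Lambda(x)=0$ unless $x$ is a prime power, and $\langle x\rangle$ is the distance from $x$ to the nearest prime power other than $x$. We apply it at heights $T$ and $T/2$ with $x=m/n$. The main terms contribute exactly $T\Sigma/2$ to \eqref{expand}.

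To bound the errors, let $\Delta(m,n)$ be the distance from $m$ to the nearest multiple of $n$ other than $m$. Then $\Delta\le\min(n,m-n)$ and $\langle x\rangle\ge\Delta/n$, while $\log x\ge(m-n)/m$. Hence each of $x$, $x/\langle x\rangle$ and $1/\log x$ is at most $m/\Delta$, and the error term is $O(L^2m/\Delta)$. The sum of $1/\Delta(m,n)$ over $n$ consecutive values of $m$ is $O(L)$. Since $|a|\le1$ and $|k|\le\lambda$, the total error in \eqref{expand} is
\[
\ll L\sum_{n<m\le X}\frac1{\Delta(m,n)}\ll L^2\sum_{n\le X}\frac Xn\ll XL^3=o(T).
\]
This proves \eqref{E}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A. Bondarenko, W. Heap, {\it Half-sized gaps between zeros of the Riemann zeta function}, preprint, arXiv:2610.26038.

\bibitem{BGMM} H. M. Bui, D. A. Goldston, M. B. Milinovich, H. L. Montgomery, {\it Small gaps and small spacings between zeta zeros}, Acta Arith. {\bf 210} (2023), 133--153.

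\bibitem{Bu} J.-F. Burnol, {\it On an analytic estimate in the theory of the Riemann zeta function and a theorem of B\'aez-Duarte}, arXiv:math/0202166.

\bibitem{CGdL} A. Chirre, F. Gon\c{c}alves, D. de Laat, {\it Pair correlation estimates for the zeros of the zeta function via semidefinite programming}, Adv. Math. {\bf 361} (2020), 106926.

\bibitem{CGGGHB} J. B. Conrey, A. Ghosh, D. Goldston, S. M. Gonek, D. R. Heath-Brown, {\it On the distribution of gaps between zeros of the zeta-function}, Q. J. Math. {\bf 36} (1985), 43--51.

\bibitem{CGG} J. B. Conrey, A. Ghosh, S. M. Gonek, {\it A note on gaps between zeros of the zeta function}, Bull. London Math. Soc. {\bf 16} (1984), 421--424.

\bibitem{DP} B. Durkan, A. Pearce-Crump, {\it Small and large gaps between zeros of Dirichlet $L$-functions}, preprint, arXiv:2610.28527.

\bibitem{Fujii} A. Fujii, {\it On the distribution of the zeros of the Riemann zeta function in short intervals}, Bull. Amer. Math. Soc. {\bf 81} (1975), 139--142.

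\bibitem{GaMu} P. X. Gallagher, J. H. Mueller, {\it Primes and zeros in short intervals}, J. Reine Angew. Math. {\bf 303/304} (1978), 205--220.

\bibitem{GM} D. A. Goldston, H. L. Montgomery, {\it Pair correlation of zeros and primes in short intervals}, Analytic Number Theory and Diophantine Problems, Birkh\"auser, 1987, 183--203.

\bibitem{Go} S. M. Gonek, {\it An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. {\bf 143} (1993), 395--413.

\bibitem{In} S. Inoue, {\it Small gaps between consecutive zeros of the Riemann zeta-function}, preprint, arXiv:2604.05733.

\bibitem{La} Y. Lamzouri, {\it The distribution of small gaps between zeros of the Riemann zeta function}, preprint, arXiv:2611.14486.

\bibitem{M} H. L. Montgomery, {\it The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. {\bf 24} (1973), 181--193.

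\bibitem{MO} H. L. Montgomery, A. M. Odlyzko, {\it Gaps between zeros of the zeta function}, Colloq. Math. Soc. J\'anos Bolyai {\bf 34} (1984), 1079--1106.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan, {\it Hilbert's inequality}, J. London Math. Soc. (2) {\bf 8} (1974), 73--82.

\bibitem{So} K. Soundararajan, {\it On the distribution of gaps between zeros of the Riemann zeta-function}, Q. J. Math. {\bf 47} (1996), 383--387.

\bibitem{T} E. C. Titchmarsh, {\it The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Wu} X. Wu, {\it A note on the distribution of gaps between zeros of the Riemann zeta-function}, Proc. Amer. Math. Soc. {\bf 142} (2014), 851--857.

\end{thebibliography}
\end{document}
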